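# Rateless Group Testing: The Exact Price of Not Knowing the Number of Defectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-adaptive group testing when the number $k$ of defective items among $n$ is unknown. Optimal designs tune their pool sizes to $k$, and a design built for an upper bound on $k$ pays for that bound however few defectives are present. We study rateless designs, in which an infinite sequence of pools is fixed in advance and the decoder decides only when to stop. Our main result is a single-letter formula for the optimal expected number of tests when $k=n^\theta$, for every $\theta\in(0,1)$. The optimum is between about $1.225$ and $1.242$ times the number needed when $k$ is known. One design with a near-linear-time decoder attains it for all $\theta$ in any compact subinterval, and the converse covers all randomized designs. We also obtain the optimal constant for approximate recovery under any finite-output memoryless test noise.

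## I. Introduction

Group testing identifies $k$ defective items among $n$ by testing pools, where a test is positive if its pool contains a defective [1], [2]. In non-adaptive testing, the pools are chosen before any outcome is seen. For known $k=n^\theta$ the problem was settled by Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick [3]. The optimal number of tests is asymptotically $c^*(\theta)\,k\ln n$, where
$$c^*(\theta)=\max\Big\{\frac{1-\theta}{\ln 2},\ \frac{\theta}{\ln^2 2}\Big\}.\tag{1}$$

Designs that attain (1) use pools of about $(n/k)\ln 2$ items, so they must know $k$. How much is lost without this knowledge is the question of *universality* [2, Sec. 5.3]. When pools may depend on earlier outcomes, it has long been studied as competitive group testing [4]. A randomized algorithm can then estimate $k$ first, and nothing is lost to first order [5].

We address the case in which the pools cannot adapt at all. This happens, for example, when the items are devices with preassigned transmission patterns and the receiver can only tell them to stop. An estimate of $k$ is then available to the decoder, but it cannot influence the pools. Each pool must serve all the values of $k$ for which testing is still in progress.

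### A. Our results and related work

Theorem 1 gives the optimal expected number of noiseless tests for exact recovery as $c(\theta)\,k\ln n$. The constant is a one-dimensional optimization, and numerically
$$c(\theta)\approx\max\{1.79\,(1-\theta),\ 2.55\,\theta\}.$$
Corollary 2 gives the optimal competitive ratio. Theorem 3 gives the optimal constant for recovery with $o(k)$ errors from noisy tests.

We know of no earlier treatment of the leading constant in this model. The bounds on the ratio that follow from existing results are $1$ from below, by (1), and $e$ from above, by repeatedly guessing $k$ (Section III-A).

#### 1) Related work

The closest work is [3]. Our decoder adapts its architecture of spatial coupling, a weighted score and an iterative clean-up. Spatial coupling was extended to noisy tests with known $k$ in [8].

Changing the input distribution along a rateless code goes back to Shulman and Feder [9]. Langberg and Sabag [10] use this technique for finite channel families, and compare expected decoding times with those of a code that knows the channel. We use the reciprocal of their ratio. Rateless codes for an unknown number of transmitters appear in [6]. Inclusion probabilities of order $1/t$ at time $t$ are used for set reconciliation in [11], where a measurement is a sum of bit strings.

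Our converse sums over many values of $k$, with the weight familiar from online bidding [7]. Bshouty [12] also sums the information in a test over scales of $k$, to obtain an order-optimal bound for finding some of the defectives with a fixed number of tests.

Counting disguised items with a correlation inequality is due to Mézard and Toninelli [13] and Aldridge [14]. In [3], that count is turned into a high-probability statement by a reduction to $\theta$ near $1$. We instead prove a direct variance bound, which applies to any profile of pool sizes.

## II. Model: Competitive analysis for group testing

The items are $[n]=\{1,\dots,n\}$ and the defective set is $S$. A test of a pool $G$ has value $Z=\mathbf 1\{G\cap S\ne\emptyset\}$. Its outcome $Y$ is drawn from $W_Z$, independently across tests, where $W_0\neq W_1$ are fixed distributions on a finite alphabet. Tests are *noiseless* if $Y=Z$.

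Logarithms are natural, and "whp" means with probability $1-o(1)$ as $n\to\infty$. We use the Chernoff, Hoeffding, Harris and Efron–Stein inequalities in their standard forms [16].

### A. Schemes

A *rateless scheme* has a random seed that is independent of $S$ and of the noise. The seed determines three objects:

- a sequence of pools $G_1,G_2,\dots$;
- a stopping time $\tau$ for the outcomes $Y_1,Y_2,\dots$;
- a map from $Y^\tau$ to an estimate $\hat S$.

The scheme may depend on $n$ and $W$, but not on $k$. For $S$ uniform among the sets of size $k$, let
$$\tau(k)=\mathbb E[\tau],\qquad P_e(k)=\Pr(\hat S\ne S),\qquad P_e(k,\alpha)=\Pr(|\hat S\triangle S|>\alpha k).$$

Our baseline for noiseless tests is $m^*(n,k)=c^*(\log_n k)\,k\ln n$. By [3, Thms. 1.1 and 1.2], for fixed $\theta$ and $\epsilon$ and known $k=\lceil n^\theta\rceil$, some design with $(1+\epsilon)m^*$ tests succeeds whp. Every design with $(1-\epsilon)m^*$ tests succeeds with probability $o(1)$. Hence a stopping rule does not improve this baseline.

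**Definition 1.** Let $\Theta\subset(0,1)$ be a closed interval of positive length. A ratio $\rho$ is *achievable on $\Theta$* if there are schemes for noiseless tests with $P_e(k)=o(1)$ and $\tau(k)\le(\rho+o(1))\,m^*(n,k)$, uniformly over all $k$ with $\log_nk\in\Theta$. The infimum of such $\rho$ is the *optimal competitive ratio* $\mathbf{CR}(\Theta)$.

## III. Main results

We begin with an informal discussion that explains the formula. The proofs do not rely on it.

### A. A simple upper bound

One can run the design of [3] for geometrically increasing guesses of $k$, discarding each failed attempt. This is online bidding. It costs a factor $4$, or a factor $e$ with randomized guesses [7].

The discarded tests, however, carry information. Define the *load* of a pool as the expected number of defectives in it. A pool of load $v$ contains no defective with probability about $e^{-v}$. For $v>0$ put
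$$Q_v=e^{-v}W_0+(1-e^{-v})W_1,\qquad d(v)=D(W_1\|Q_v),$$
$$f(v)=e^{-v}D(W_0\|Q_v)+(1-e^{-v})D(W_1\|Q_v),\qquad g(v)=-v\ln(1-e^{-v}),$$
and let $f(0)=g(0)=0$. Thus $f(v)=I(Z;Y)$ at load $v$. For noiseless tests, $f(v)$ is the binary entropy of $e^{-v}$, and $g(v)=v\,d(v)$.

Suppose that pool sizes decay like $1/t$ and that we stop at time $T$, when the load is $u$. The load at time $zT$ was then $u/z$. The time averages of $f$ and $g$ are
$$A(u)=\int_0^1f(u/z)\,dz,\qquad B(u)=\int_0^1g(u/z)\,dz.\tag{2}$$

The tests supply $TA(u)$ nats, and $(1-\theta)k\ln n$ nats are needed. Also, an item is *disguised*, meaning that each of its tests contains another defective, with probability about $e^{-TB(u)/k}$. Exact recovery needs this to be less than $1/k$. We show that these two conditions determine the answer, and that no other design does better.

### B. The optimal number of tests

For noiseless tests, define
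$$c(\theta)=\min_{0<u\le\ln2}\ \max\Big\{\frac{1-\theta}{A(u)},\ \frac{\theta}{B(u)}\Big\}.\tag{3}$$

**Theorem 1 (Exact recovery).** Let the tests be noiseless.

**(a)** For all $\delta\in(0,\frac12)$ and $\epsilon>0$ there are rateless schemes with the following property. Uniformly over all sets $S$ of size $k=n^\theta$ with $\theta\in[\delta,1-\delta]$,
$$\Pr(\hat S\neq S)=o(1),\qquad \mathbb E[\tau]\le(c(\theta)+\epsilon+o(1))\,k\ln n.$$
Construction and decoding take $O(n\ln^2n)$ real operations.

**(b)** Fix $\theta\in(0,1)$ and $K>1$. Suppose that a sequence of rateless schemes has $P_e(k)=o(1)$ and $\tau(k)\le(\rho+o(1))\,k\ln n$, uniformly over $k\in[n^\theta/2,\,2Kn^\theta]$. Then
$$\rho\ \ge\ c(\theta)\,\frac{\ln K}{1+\ln K}.$$

By (b), the full price is paid as soon as $k$ is uncertain by an unbounded factor, even when $\theta$ is known.

**Corollary 2 (Optimal competitive ratio).** For every interval $\Theta$ as in Definition 1,
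$$\mathbf{CR}(\Theta)=\max_{\theta\in\Theta}\frac{c(\theta)}{c^*(\theta)}>1.$$

The corollary is proved in Appendix B. When $o(k)$ errors are allowed, only the information condition remains, and we can treat every noise channel.

**Theorem 3 (Approximate recovery).** For any $W$, let $R(W)=\max_{u>0}A(u)$. Theorem 1 holds with $c(\theta)$ replaced by $(1-\theta)/R(W)$ and with the following error criteria.

- In (a), $|\hat S\triangle S|\le kn^{-\zeta}$ whp, for some constant $\zeta>0$.
- In (b), it is enough that $P_e(k,\alpha_n)=o(1)$ for some $\alpha_n\to0$.

### C. Properties of the functions

Let $v_0$ maximize $f$, so that $f(v_0)$ is the Shannon capacity $C_W$ of the noise channel. For noiseless tests $v_0=\ln2$. The following lemma is proved in Appendix A.

**Lemma 1.**

(i) The functions $d(v)$, $f(v)/v$ and $g(v)/v$ are non-increasing, and
$$e^vf(v)=\int_0^ve^{y}d(y)\,dy.\tag{4}$$

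(ii) The function $A$ is continuous, strictly concave on $[0,v_0]$ and non-increasing on $[v_0,\infty)$. The same holds for $B$, with $\ln2$ in place of $v_0$.

## IV. Examples

The decimals below are numerical evaluations of (2) and are not used in the proofs. Let $E_j(u)=\int_1^\infty e^{-ux}x^{-j}dx$.

**• Noiseless tests.** Expanding the logarithms gives
$$A(u)=e^{-u}-\sum_{j\ge2}\frac{E_2(ju)}{j(j-1)},\qquad B(u)=u\sum_{j\ge1}\frac{E_1(ju)}{j}.$$
The maxima are $A^*\approx0.5582$ at $u\approx0.283$ and $B^*\approx0.3922$ at $u\approx0.275$. This gives the following values.

| Range | Known $k$: $c^*(\theta)$ | Unknown $k$: $c(\theta)$ | Ratio |
|---|---|---|---|
| $\theta\le0.409$ | $(1-\theta)/\ln2$ | $(1-\theta)/A^*$ | $1.242$ |
| $\theta\ge0.413$ | $\theta/\ln^22$ | $\theta/B^*$ | $1.225$ |

The optimal scheme continues well past the classical load $\ln2$. When it stops, about three quarters of the current tests are negative.

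**• Bounded uncertainty.** Already at $K=100$, the bound of Theorem 1(b) exceeds $c^*(\theta)$. Knowing $k$ up to a large constant factor is therefore not enough to attain (1).

**• Very noisy tests.** Let each outcome be flipped with probability tending to $1/2$. Then $f(v)/C_W\to4e^{-v}(1-e^{-v})$, and
$$R(W)/C_W\to4\max_u\big(E_2(u)-E_2(2u)\big)\approx0.772.$$
With known $k$, approximate recovery takes $(1+o(1))\,k\ln(n/k)/C_W$ tests [8]. The price of not knowing $k$ thus tends to about $1.296$.

## V. Proof of Theorems 1 and 3: Achievability

We prove both theorems together. All constants depend only on $\delta$, $\epsilon$ and $W$, and we assume $\epsilon<1$.

For Theorem 1, let $u(\theta)$ attain (3). It is the unique maximizer of the strictly concave function $\min\{A/(1-\theta),B/\theta\}$ on $[0,\ln 2]$, so it is positive and continuous in $\theta$. For Theorem 3, let $u(\theta)$ be the maximizer of $A$ in $(0,v_0]$, and write $c(\theta)=(1-\theta)/R(W)$.

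Put $a(\theta)=(1+\epsilon)u(\theta)c(\theta)$ on $[\delta,1-\delta]$. Extend $u$ and $a$ continuously by constants outside this interval.

For an integer $w\ge1$, let
$$f_w(v)=\frac vw\sum_{r=1}^we^{-v(1-r/w)}\,d(vr/w).$$
Since $d$ is non-increasing, (4) gives
$$f_w(v)\ge e^{-v-v/w}\int_{v/w}^ve^yd(y)\,dy\ge e^{-v/w}f(v)-f(v/w).$$
The right side tends to $f(v)$ uniformly on bounded sets as $w\to\infty$.

Let $\eta=\epsilon\delta/4$. We have $A(u)=u\int_u^\infty f(v)v^{-2}dv$, and likewise for $B$ and $g$. We can therefore choose a constant $V>v_0+1$, and then $w$, such that for all $\theta\in[\delta,1-\delta]$,
$$a(\theta)\int_{u(\theta)}^V\frac{f_w(v)}{v^2}\,dv\ge1-\theta+3\eta.\tag{5}$$
In the case of Theorem 1 we also require
$$a(\theta)\int_{u(\theta)}^V\frac{d(v)}{v}\,dv\ge\theta+3\eta.\tag{6}$$
Finally, let $\ell\ge2w/\epsilon$ be a multiple of $w$.

**Design.** Give each item $i$ an independent uniform *class* $\sigma(i)\in[\ell]$. Define
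$$\beta_1=n^{\delta/2},\qquad\beta_{j+1}=\beta_j\exp\Big(\frac1{a(\log_n\beta_j)\ln n}\Big).$$
The tests come in consecutive *blocks*, one for each $j$ with $\beta_j\le n$. There are $O(\ln^2n)$ blocks, and the scheme never goes beyond the last one.

In block $j$, partition the integers into *windows* $\{j+hw+1,\dots,j+hw+w\}$, $h\in\mathbb Z$. Each window that meets $[\ell]$ gets $b_j=\lceil\beta_jw/\ell\rceil$ tests. Every item joins one uniformly random test of the window containing its class, independently across items and blocks. At most $\ell/w+1$ windows meet $[\ell]$, so block $j$ has at most $(1+\epsilon)\beta_j$ tests for large $n$.

**Stopping.** Fix an output $y^\circ$ with $W_0(y^\circ)>W_1(y^\circ)$, and let $\bar v=v_0+1$. After each block, inspect the first window contained in $[\ell]$. At the first block $j$ in which the fraction of outcomes $y^\circ$ in this window is at least $Q_{\bar v}(y^\circ)$, set
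$$\hat k=\bar v\beta_j,\qquad\hat\theta=\log_n\hat k.$$
Continue through the last block with $\beta_j\le\hat k/u(\hat\theta)$, and stop. This is a stopping time because $u(\hat\theta)<\bar v$. If no estimate is ever made, stop after the last block and output $\emptyset$.

**Decoding.** Put $\hat v_j=\hat k/\beta_j$. Block $j$ is *active* if $u(\hat\theta)\le\hat v_j\le V$. From now on the decoder uses only active blocks.

*Phase 1.* For an item $i$ and a block $j$, let $Y_{ij}$ be the outcome of the test that $i$ joined. Let $r_{ij}\in[w]$ count the integers in its window that are at least $\sigma(i)$. Let $r'_{ij}\in[r_{ij}]$ count those among them that lie in $[\ell]$.

For a set $X$ of items, define
$$L_i(X)=\sum_j\ln\frac{W_1(Y_{ij})}{Q_{\hat v_jr'_{ij}/w}(Y_{ij})},$$
where the sum is over the active blocks in which the test of $i$ contains no member of $X$. If $W_1(Y_{ij})=0$ in any active block, set $L_i(X)=-\infty$ for all $X$. Otherwise each summand is $O(1)$, because $\hat v_jr'_{ij}/w$ is bounded away from zero.

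Process the classes in increasing order. Accept $i$ if $L_i(X)\ge(1-\hat\theta+\eta)\ln n$, where $X$ is the set of items accepted in earlier classes. For Theorem 3, output the accepted items.

*Phase 2 (Theorem 1 only).* Start with the set $X$ of accepted items. Replace it by the set of all $i$ that have at least $\kappa$ positive active tests containing no member of $X\setminus\{i\}$. The constant $\kappa$ is fixed in Lemma 2. Perform this update $\lceil\log_2n\rceil$ times, and output $X$.

Construction and decoding take $O(n\ln^2n)$ operations, counting an evaluation of a fixed real function as one operation.

**Analysis.** Fix $S$ with $|S|=k=n^\theta$, and put $v_j=k/\beta_j$. With probability $1-O(n^{-2})$, every class has $(1+O(n^{-\delta/3}))k/\ell$ defectives. We condition on such an assignment of classes. The blocks are then independent.

Consider a test of block $j$ and any $r$ classes of $[\ell]$ in its window. The probability that the test contains no defective from these classes is
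$$(1-1/b_j)^{(1+O(n^{-\delta/3}))rk/\ell}=e^{-v_jr/w}+O(n^{-\delta/3}),\tag{7}$$
uniformly in $j$. The same estimate holds if one specified defective is ignored.

*The stopping time.* The indicators that the tests of a window contain no defective are negatively associated, so they satisfy Hoeffding's inequality [15]. Given these indicators, the outcomes are independent. Hence, with probability $1-O(n^{-2})$, every inspected fraction is within $O(n^{-\delta/8})$ of $Q_{v_j}(y^\circ)$.

The function $v\mapsto Q_v(y^\circ)$ has negative derivative, and $v_j/v_{j+1}=1+\Theta(1/\ln n)$. Let $j_0$ be the first index with $v_j\le\bar v$. On the event above, the estimate is made in block $j_0-1$, $j_0$ or $j_0+1$. Thus $\hat k$ is one of three deterministic numbers, each equal to $(1+o(1))k$.

The recursion gives $\beta_j\le a(\log_n\beta_j)(\beta_{j+1}-\beta_j)\ln n$. Blocks with $\beta_j\le k/\ln n$ therefore contain $O(k)$ tests in total. The remaining blocks up to the stopping time have $a(\log_n\beta_j)=a(\theta)+o(1)$. Summing the telescoping bound gives
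$$\tau\le(1+\epsilon+o(1))\,\frac{a(\theta)}{u(\theta)}\,k\ln n=\big((1+\epsilon)^2c(\theta)+o(1)\big)k\ln n.$$
The whole design has $O(n\ln n)$ tests, so the exceptional events add $o(1)$ to $\mathbb E[\tau]$. Rescaling $\epsilon$ gives the stated bound on $\mathbb E[\tau]$.

By a union bound over the three values, it remains to show that decoding succeeds whp for a *deterministic* $\hat k=(1+o(1))k$. There are then $J=\Theta(\ln n)$ active blocks. The numbers $\ln\hat v_j$ are spaced $(1+o(1))/(a(\theta)\ln n)$ apart. So for continuous $\phi$ and any residue $r$,
$$\sum_{j\text{ active},\ j\equiv r\ (\mathrm{mod}\ w)}\phi(\hat v_j)=\frac{a(\theta)\ln n}w\int_{u(\theta)}^V\phi(v)\frac{dv}v+o(\ln n).\tag{8}$$

*Ideal scores.* Let $L_i^*$ be $L_i(X)$ with $X$ equal to the true set of defectives in classes before $\sigma(i)$.

Suppose $i\notin S$. Then $e^{L_i^*}$ is a product of independent factors, one for each active block. A factor equals $1$ if the test meets $X$. Given that the test does not meet $X$, (7) shows that its outcome has law $Q_{\hat v_jr'_{ij}/w}+o(1)$, so the factor has mean $1+o(1)$. Hence $\mathbb E[e^{L_i^*}]=n^{o(1)}$, and
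$$\Pr\big(L_i^*\ge(1-\theta+\eta/2)\ln n\big)\le n^{\theta-1-\eta/2+o(1)}.\tag{9}$$

Suppose $i\in S$. Then $L_i^*$ is a sum of $J$ independent bounded terms. By (7) and the monotonicity of $d$, the term of block $j$ has mean at least
$$e^{-\hat v_j(1-r_{ij}/w)}\,d(\hat v_jr_{ij}/w)-o(1).$$
Since $r_{ij}\equiv j-\sigma(i)+1\pmod w$, (8) and (5) give $\mathbb E[L_i^*]\ge(1-\theta+3\eta-o(1))\ln n$. By Hoeffding's inequality,
$$\Pr\big(L_i^*\le(1-\theta+2\eta)\ln n\big)\le n^{-\Omega(1)}.\tag{10}$$

Call an item *bad* if the event in (9) or (10) that applies to it occurs. The expected number of bad items is at most $kn^{-3\zeta}$ for some constant $\zeta>0$. So whp there are at most $kn^{-2\zeta}$ of them. The next lemma shows that their errors do not spread.

**Lemma 2.** Let $\kappa_0=\lceil3/\zeta\rceil$ and $\kappa=6\kappa_0$. Let $\Phi(E)$ be the set of items $i$ that share a test with a member of $E\setminus\{i\}$ in at least $\kappa$ active blocks. Whp, $|\Phi(E)|\le|E|/2$ for every $E$ with $|E|\le kn^{-\zeta}$.

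*Proof.* Suppose that $E$ violates the claim. Choose $F\subseteq\Phi(E)$ of size $\lceil|E|/2\rceil$, and put $U=E\cup F$ and $s=|U|$. Then $1\le s\le3|F|$ and $s\le2kn^{-\zeta}$.

Expose the $Js$ placements of $U$ one at a time. Call a placement a *repeat* if its test already contains a member of $U$. In each block, the number of members of $U$ sharing a test with another member is at most twice the number of repeats. There are therefore at least $\kappa|F|/2\ge\kappa_0s$ repeats.

Given the past, a placement is a repeat with probability at most $s/b_j=O(n^{-\zeta})$. For a fixed $U$, the probability of at least $\kappa_0s$ repeats is at most
$$\binom{Js}{\kappa_0s}O(n^{-\zeta})^{\kappa_0s}\le O(Jn^{-\zeta})^{\kappa_0s}\le n^{-2s}.$$
A union bound over $U$ gives $\sum_{s\ge1}n^{-s}=o(1)$. ∎

*Correctness of Phase 1.* Let $M_\sigma$ be the set of misclassified items in the first $\sigma$ classes. Consider an item of class $\sigma+1$ that is neither bad nor in $\Phi(M_\sigma)$. Its actual and ideal scores differ by $O(1)$, or both are $-\infty$. It is therefore classified correctly. By induction,
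$$|M_{\sigma+1}|\le\tfrac32|M_\sigma|+kn^{-2\zeta},\qquad |M_\sigma|\le2(3/2)^\ell kn^{-2\zeta}\le kn^{-\zeta}.$$
This proves part (a) of Theorem 3.

*Correctness of Phase 2.* The tests are now noiseless. Call a test *private* for $i\in S$ if $i$ is its only defective. By (7), the test of $i$ in an active block $j$ fails to be private with probability $e^{-d(\hat v_j)+o(1)}$, independently over $j$. By (8) and (6), the probability that $i$ has fewer than $2\kappa$ private active tests is at most
$$J^{2\kappa}\exp\Big(-\sum_{j\text{ active}}d(\hat v_j)+o(\ln n)\Big)\le n^{-\theta-3\eta+o(1)}.$$
So whp every defective has at least $2\kappa$ private active tests.

Let $E=X\triangle S$ before an update. If a defective $i$ is rejected, then at least $\kappa$ of its private tests contain a member of $X\setminus S$. If a non-defective $i$ is accepted, then at least $\kappa$ of its tests contain a member of $S\setminus X$. In both cases $i\in\Phi(E)$. By Lemma 2, each update at least halves the number of errors, so the output is $S$. ∎

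## VI. Proof of Theorems 1 and 3: Converse

We attach to every design a threshold time for each value of $k$, before which decoding fails. We then show that a weighted average of these times is large. The two lemmas that justify the thresholds are proved last.

Let $k_0=n^\theta$ and $N=k_0\ln n$. Fix $\eta\in(0,1)$ and a large constant $\gamma$, and put $m=\lceil\gamma N\rceil$. For $x\in[1,K]$, let $S$ contain each item independently with probability $q=xk_0/n$. All estimates below are uniform in $x$.

Whp $|S|\in[k_0/2,2Kk_0]$, and $S$ is uniform given its size. So the scheme succeeds whp under this prior, and
$$\mathbb E[\min(\tau,m)]\le(\rho x+o(1))N.\tag{11}$$
For Theorem 3, success means $|\hat S\triangle S|\le2K\alpha_nk_0=o(k_0)$.

**Definition 2 (Loads of a design).** Fix the seed and consider the first $m$ pools.

- A pool is *big* if it has more than $(n/k_0)\ln^2n$ items.
- $I$ is the set of items lying in at most $\ln^4n$ of the pools that are not big.
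- For $s\le m$, let $\Gamma_s=0$ if $G_s$ is big, and $\Gamma_s=|G_s\cap I|$ otherwise. Put $\nu_s=\Gamma_sk_0/n$.
- For $s>m$, put $\nu_s=1$.

None of these objects depends on $x$. The pools that are not big have total size $O(n\ln^3n)$, so $|I|=(1-o(1))n$ for every seed.

Consider the two conditions
$$\sum_{s\le t}f(x\nu_s)\ge(1-\eta)(1-\theta)\,xN,\tag{12}$$
$$\sum_{s\le t}g(x\nu_s)\ge(1-\eta)\,\theta\,xN.\tag{13}$$
For Theorem 1, let $T(x)$ be the least $t$ satisfying both. For Theorem 3, use only (12).

By Lemma 1(i), $T$ is non-decreasing. Since $\nu_s=1$ for $s>m$, we have $T(x)\le m+\gamma_KN$, with $\gamma_K$ depending only on $K$ and $W$. Consequently,
$$T(x)\le(1+\gamma_K/\gamma)\min(T(x),m).$$

**Lemma 3.** If $t\le m$ and (12) fails, then any estimate based on $Y^t$ is within $o(k_0)$ of $S$ with probability $o(1)$, uniformly over seeds.

**Lemma 4.** If tests are noiseless, $t\le m$ and (13) fails, then any estimate based on $Y^t$ equals $S$ with probability $o(1)$, uniformly over seeds.

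Apply the lemmas with $t=\min(T(x),m)-1$. They show that the scheme stops by time $t$ and succeeds with probability $o(1)$. Since it succeeds whp, we have $\tau\ge\min(T(x),m)$ whp. By (11),
$$\mathbb E[T(x)]\le(1+\gamma_K/\gamma)(\rho x+o(1))N,\tag{14}$$
where the expectation is over the seed.

Now fix the seed again. For $1\le s\le T(K)$, let $x_s=\inf\{x\in[1,K]:T(x)\ge s\}$. By monotonicity, $T(x)\ge s$ for $x>x_s$ and $T(x)<s$ for $x<x_s$. Hence
$$M:=\sum_{s\le T(K)}\frac1{x_s}=\int_1^K\frac{T(x)}{x^2}\,dx+\frac{T(K)}K.\tag{15}$$

Put $u_s=\min(x_s\nu_s,v_0)$ and $\bar u=M^{-1}\sum_su_s/x_s$. Take (12) at $t=T(x)$, divide by $x^2$ and integrate over $[1,K]$. This gives
$$(1-\eta)(1-\theta)N\ln K\le\sum_{s\le T(K)}\int_{x_s}^K\frac{f(x\nu_s)}{x^2}\,dx\overset{(a)}\le\sum_s\frac{A(x_s\nu_s)}{x_s}\overset{(b)}\le\sum_s\frac{A(u_s)}{x_s}\overset{(c)}\le M A(\bar u).$$
In (a) we extend the integral to infinity and substitute $x=x_s/z$. Steps (b) and (c) use the monotonicity and the concavity in Lemma 1(ii), respectively.

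For Theorem 1 we have $v_0=\ln2$. The same steps applied to (13) give
$$(1-\eta)\,\theta N\ln K\le MB(\bar u),$$
with the same $\bar u\in(0,\ln2]$. By (3), every seed therefore satisfies
$$M\ge(1-\eta)\,c(\theta)\,N\ln K.$$
For Theorem 3, this holds with $c(\theta)=(1-\theta)/R(W)$, because $A(\bar u)\le R(W)$.

On the other hand, (14) and (15) give
$$\mathbb E[M]\le(1+\gamma_K/\gamma)(\rho+o(1))\,N\,(1+\ln K).$$
Let $n\to\infty$, and then $\gamma\to\infty$ and $\eta\to0$. This proves part (b) of both theorems, given Lemmas 3 and 4.

**A reduction for both lemmas.** Let $S'=S\cap I$ and $\mathcal T=\{s\le t:\Gamma_s\ge1\}$. For $s\in\mathcal T$, let $Z'_s=\mathbf 1\{G_s\cap S'\neq\emptyset\}$, and draw $Y'_s$ from $W_{Z'_s}$, independently across tests.

All big pools meet $S$ with probability at least $1-me^{-\ln^2n}$. We can therefore simulate $Y^t$ from $Y'$ and $S\setminus I$, with error $o(1)$ in total variation, as follows. If a pool is big or meets $S\setminus I$, draw its outcome from $W_1$. Otherwise use $Y'_s$ if $s\in\mathcal T$, and draw from $W_0$ if not.

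Since $S\setminus I$ is independent of $(S',Y')$, it suffices to bound the success probability of deterministic estimates of $S'$ from $Y'$. Note that
$$q\Gamma_s=x\nu_s\le K\ln^2n.$$

*Proof of Lemma 3.* Let $P_s$ be the law of $Y'_s$, and define
$$\iota=\sum_{s\in\mathcal T}\ln\frac{W_{Z'_s}(Y'_s)}{P_s(Y'_s)}.$$
Both values of $Z'_s$ have probability at least $e^{-O(\ln^2n)}$, so every summand is $O(\ln^2n)$ in absolute value. The function $f$ is uniformly continuous and $q^2\Gamma_s=o(1)$. Therefore
$$\mathbb E[\iota]=\sum_{s\in\mathcal T}f\big(-\Gamma_s\ln(1-q)\big)\le(1-\eta)(1-\theta)xN+o(N).$$

View $\iota$ as a function of the independent item statuses and of one independent noise variable per test. Resampling a status changes $\iota$ with probability at most $2q$, and then by $O(\ln^6n)$. Resampling a noise variable changes it by $O(\ln^2n)$. The Efron–Stein inequality gives
$$\operatorname{Var}(\iota)=O(k_0\ln^{12}n)=o(N^2).$$
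So whp $\iota\le\iota_0:=(1-\eta/2)(1-\theta)xN$.

Whp we also have $|S'|\ge(1-\eta/4)xk_0$. Any particular set of at least this size has probability at most
$$q^{(1-\eta/4)xk_0}=\exp\big(-(1-\eta/4)(1-\theta)xN+o(N)\big).$$
At most $e^{o(N)}$ sets lie within $o(k_0)$ of a given estimate.

On the event $\{\iota\le\iota_0\}$, the joint law of $(S',Y')$ is at most $e^{\iota_0}$ times the product of the law of $S'$ and $\prod_sP_s$. The success probability is therefore at most
$$o(1)+\exp\big(\iota_0-(1-\eta/4)(1-\theta)xN+o(N)\big)=o(1).\qquad∎$$

*Proof of Lemma 4.* Write $S'=S_0\cup S_1$, where $S_0$ and $S_1$ are independent Bernoulli subsets of $I$. Their densities are given by $q_1=q/\ln^3n$ and $(1-q_0)(1-q_1)=1-q$.

Let $I_0$ be the set of items of $I$ that lie in no test of $\mathcal T$ with $\Gamma_s=1$. Then $|I_0|\ge|I|-m=(1-o(1))n$. Define
$$H=\{i\in I_0:\text{every test of }\mathcal T\text{ containing }i\text{ meets }S_0\setminus\{i\}\},\qquad\mu=\mathbb E|H|.$$
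We show that $H$ is whp so large that $S_1\cap H$ cannot be guessed.

*The mean.* Recall that $d(v)=-\ln(1-e^{-v})$ for noiseless tests. By the Harris inequality and then Jensen's inequality,
$$\mu\ge\sum_{i\in I_0}\ \prod_{s\in\mathcal T:\,i\in G_s}\big(1-e^{-q_0(\Gamma_s-1)}\big)\ge|I_0|\exp\Big(-\frac1{|I_0|}\sum_{s\in\mathcal T:\,\Gamma_s\ge2}\Gamma_s\,d\big(q_0(\Gamma_s-1)\big)\Big).$$
Concavity of $1-e^{-v}$ gives $d(\lambda v)\le d(v)+\ln(1/\lambda)$ for $0<\lambda\le1$. So for $\Gamma_s\ge2$,
$$q\Gamma_s\,d\big(q_0(\Gamma_s-1)\big)\le g(x\nu_s)+q\Gamma_s\ln\frac q{q_0}+q\Gamma_s\ln\frac{\Gamma_s}{\Gamma_s-1}=g(x\nu_s)+o(1).$$
Since (13) fails and $q|I_0|=(1-o(1))xk_0$, we obtain
$$\mu\ge n^{1-\theta+\eta\theta-o(1)}.\tag{16}$$

*The variance.* For $i\in I$, let $\partial i$ be the set of other items of $I$ that share a test of $\mathcal T$ with $i$. By Definition 2,
$$|\partial i|\le\Lambda:=n^{1-\theta}\ln^6n.$$
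The event $\{i\in H\}$ is increasing and depends only on $S_0\cap\partial i$.

For $i,i'\in I_0$, possibly equal, let $\mathcal E$ be the event $S_0\cap\partial i\cap\partial i'=\emptyset$. Given $\mathcal E$, the events $\{i\in H\}$ and $\{i'\in H\}$ depend on disjoint sets of items, so they are independent. By monotonicity, conditioning on $\mathcal E$ increases the probability of neither. Thus
$$\Pr(i,i'\in H)\le\Pr(i\in H)\Pr(i'\in H)+\Pr\big(i\in H,\ S_0\cap\partial i\cap\partial i'\ne\emptyset\big).$$

Each member of $S_0\cap\partial i$ lies in $\partial i'$ for at most $\Lambda$ items $i'$. Summing over $i'$ and then over $i$ gives
$$\operatorname{Var}|H|\le\Lambda\sum_{i\in I_0}\mathbb E\big[\mathbf 1\{i\in H\}\,|S_0\cap\partial i|\big].$$
The variable $|S_0\cap\partial i|$ is binomial with mean at most $K\ln^6n$. It exceeds $\ln^7n$ with probability at most $n^{-2}$. Hence, by (16),
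$$\operatorname{Var}|H|\le\Lambda(\mu\ln^7n+1)=o(\mu^2).$$

*Conclusion.* By Chebyshev's inequality, $|H|\ge\mu/2$ whp. The events $\{i\in H\}$ and $\{i\in S_0\}$ are independent, so $\mathbb E|H\cap S_0|=q_0\mu=o(\mu)$. Thus $H'=H\setminus S_0$ has size at least $\mu/4$ whp.

Condition on $S_0$ and on $S_1\setminus H'$. Every test of $\mathcal T$ that meets $H'$ is already positive, so $Y'$ and the estimate are determined. However, $S'\cap H'=S_1\cap H'$ takes any given value with probability at most $(1-q_1)^{|H'|}$. By (16), $q_1\mu\ge n^{\eta\theta-o(1)}$, so the success probability is $o(1)$. ∎

## VII. Conclusions

We determined the leading constant of group testing with fixed pools and an unknown, polynomially large number of defectives. The results cover exact recovery from noiseless tests and approximate recovery under any finite-output memoryless noise. In both cases, pool sizes proportional to $1/t$ are optimal among all randomized designs.

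Three cases remain open: exact recovery from noisy tests, the regime $k=n^{o(1)}$, and the exact ratio when $k$ is known up to a fixed factor. For the last of these, Theorem 1 gives bounds that meet as the factor grows.

## Appendix

### A. Proof of Lemma 1

Put $p=e^{-v}$, and write $f(v)=F(p)$. The function $F$ is strictly concave because $W_0\ne W_1$, and it vanishes at $0$ and $1$.

(i) The divergence $D(W_1\|pW_0+(1-p)W_1)$ is convex and nonnegative in $p$, and it vanishes at $p=0$. It is therefore non-decreasing in $p$, so $d$ is non-increasing.

Direct differentiation gives $F'(p)=D(W_0\|Q_v)-D(W_1\|Q_v)$. Hence
$$(e^vf(v))'=e^v\big(F(p)-pF'(p)\big)=e^vd(v),$$
which proves (4). It follows that
$$\frac{f(v)}v=\int_0^1e^{-v(1-z)}d(vz)\,dz$$
is non-increasing. So is $g(v)/v=-\ln(1-e^{-v})$.

(ii) By strict concavity of $F$, we have $f'>0$ on $(0,v_0)$ and $f'<0$ on $(v_0,\infty)$. Formula (2) then shows that $A$ is non-increasing on $[v_0,\infty)$. Continuity follows from dominated convergence.

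Differentiating $A(u)=u\int_u^\infty f(v)v^{-2}dv$ twice gives $A''(u)=-f'(u)/u$. This is negative on $(0,v_0)$.

The same argument applies to $B$ once the sign of $g'$ is known. We have $g(v)=\ln p\,\ln(1-p)$, whose derivative in $p$ has the sign of $(1-p)\ln(1-p)-p\ln p$. This expression is strictly concave on $[0,\frac12]$ and vanishes at both endpoints, so it is positive between them. It is also antisymmetric about $\frac12$. Hence $g'>0$ on $(0,\ln2)$ and $g'<0$ on $(\ln2,\infty)$. ∎

### B. Proof of Corollary 2

The upper bound follows from Theorem 1(a), because $c^*$ is bounded away from zero.

For the lower bound, let $\rho$ be achievable on $\Theta$ and let $\theta$ be an interior point of $\Theta$. For every fixed $K$, the hypothesis of Theorem 1(b) holds with the constant $\rho\,c^*(\theta)$. Letting $K\to\infty$ gives $\rho\ge c(\theta)/c^*(\theta)$. Continuity extends this to the endpoints of $\Theta$.

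Finally, $f\le\ln2$ and $g\le\ln^22$, with equality only at $v=\ln2$. So $A(u)<\ln2$ and $B(u)<\ln^22$ for every $u$, which gives $c(\theta)>c^*(\theta)$. ∎
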